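# Learning Cyclic Lyapunov Models from Equilibrium Data with the Optimal Sample Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the causal graph of a large continuous Lyapunov model with $n$ nodes and maximum degree $d$ can be recovered exactly, in polynomial time, from $O(d\log n)$ independent observations of its equilibrium. The graph may contain feedback cycles, including cycles of length two. The noise is unknown and may be correlated, and most nodes may be hidden. Our main assumptions are that the couplings have order $d^{-1/2}$ and random signs, that any two nodes share few neighbors, and that nodes have enough observed parents. For May's random network the result holds throughout the stable phase, and the sample size is optimal even among methods that observe time series. We also estimate direct causal effects and give a counterpart for bounded-degree graphs of large girth with deterministic weights.

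## 1. Introduction

Many experiments measure a dynamical system only once. A *graphical continuous Lyapunov model* (GCLM) [12, 23] treats such measurements as independent draws from the stationary law of the Ornstein–Uhlenbeck process
$$\mathrm d\mathbb X(t)=M\mathbb X(t)\,\mathrm dt+C^{1/2}\,\mathrm d\mathbb W(t).$$
For a stable drift matrix $M$, this law is $\mathcal N(0,\Sigma)$, where
$$M\Sigma+\Sigma M^T+C=0. \tag{1}$$
The nonzero entries of $M$ form a causal graph in which feedback is allowed. The model was proposed in order to learn this graph from data.

Most of the theory so far concerns what can be deduced from the exact distribution. For a known graph and known $C$, the drift is globally identifiable precisely when there are no 2-cycles [9]. Some graphs with 2-cycles or hidden nodes are treated in [14], and non-Gaussian and nonlinear models in [17, 19]. For an unknown graph, Améndola, Boege, Hollering and Misra [1] determined the equivalence classes of acyclic models with known diagonal $C$. They ask for a search algorithm, and for a theory that includes cycles and correlated noise.

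The finite-sample guarantee known to us is that of Dettling, Drton and Kolar [8] for the Lyapunov Lasso. It assumes that $C$ is known and that all nodes are observed. Its sample size bound is at least $n$ times the number of nonzero entries of $M$, hence of order at least $n^2d$ for a graph with typical degree $d$. It also needs an irrepresentability condition, which holds uniformly near a diagonal matrix only for acyclic graphs. Conditional independence tests offer little help: for generic parameters, a strongly connected model satisfies no conditional independence at all [5].

### Summary of the Main Contributions

We give a polynomial-time algorithm that recovers the graph among the observed nodes from $O(d\log n)$ samples, for a broad class of large networks (Theorem 3.1). It returns every edge with its direction and sign, and it distinguishes direct effects, 2-cycles and correlated noise. It does not use $C$. Neither faithfulness nor irrepresentability is assumed. On May's random network [16], where the algorithm applies up to the stability threshold, access to trajectories can save at most a constant factor in the amount of data (Theorem 3.3).

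The method rests on a collective form of the collider argument. Two parents of a node $j$ are generally correlated, and the correlation created by a single path through $j$ is far below the sampling error. Nevertheless, the parents of $j$ form an almost vanishing *block* of the covariance matrix, and this block is visible in operator norm. Once found, it supplies an instrumental variable that reveals all children of $j$. The main work is to approximate the solution of (1) by paths of length at most two, in three different norms, without assuming weak coupling.

Several ingredients have precedents. Orientation by colliders goes back to Verma and Pearl [24]. It was used for linear dynamics, without recovery guarantees, in [18]. Local separation in large random DAGs is exploited in [20], and instruments for GCLMs with a known graph appear in [14]. Our resolvent estimates follow the Schur complement method for local laws [11]; see [10] for related methods applied to randomly coupled differential equations. Spectral denoising followed by local refinement is familiar from matrix estimation and community detection [7, 13].

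### Outline

Section 2 defines the model and the class of networks. Section 3 states the results and the algorithm, and Section 4 contains the proofs. Section 5 discusses the assumptions and what remains open.

## 2. Graphical Continuous Lyapunov Models

### 2.1. Definition of the Model

Let $V=\{1,\dots,n\}$. The mixed graph $\mathcal G$ of $(M,C)$ has, for $i\ne j$, an edge $j\to i$ when $m_{ij}\neq0$ and an edge $i\leftrightarrow j$ when $c_{ij}\ne0$. The *sign* of an edge is the sign of that entry. The set $\operatorname{ne}(j)$ consists of the nodes joined to $j$ by any edge. The graph is *bow-free* if no pair carries both a directed and a bidirected edge; 2-cycles are permitted. We write
$$M=-\Lambda+B,\qquad \Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n),\qquad \lambda_i=-m_{ii}.$$

The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. For a matrix $Q$, we denote by $Q_U$ the principal submatrix on $U$, and by $Q^\circ$ the matrix with its diagonal set to zero. Throughout, $\kappa\ge2$ is a fixed constant.

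**Definition 2.1.** The pair $(M,C)$ is *$\kappa$-regular* if
$$\|M\|\le\kappa,\qquad \kappa^{-1}I\preceq C\preceq\kappa I,\qquad \|e^{tM}\|\le\kappa e^{-t/\kappa}\quad(t\ge0).$$

Regularity is stability with a margin. It implies that the eigenvalues of $\Sigma$ lie in $[1/(2\kappa^2),\kappa^4/2]$.

A fixed set $O\subseteq V$ is observed. The data are $N$ independent copies of $X_O+e$, where $X\sim\mathcal N(0,\Sigma)$. The measurement error $e$ is an independent centered Gaussian vector with unknown diagonal covariance, whose entries lie in $[0,\kappa]$. We write $\hat\Sigma$ for the sample second moment matrix. The goal is to recover the induced subgraph $\mathcal G[O]$.

### 2.2. Large Networks

The observed neighbors of $j\in O$ fall into three classes:

- $P_j$ contains those that are not children of $j$. We call them the *instruments* of $j$.
- $J_j$ contains the children of $j$ that are not parents of $j$.
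- $F_j$ contains those that form a 2-cycle with $j$.

**Definition 2.2.** Let $d\le n$ and $\varepsilon\ge1/d$. A *$(\kappa,d,\varepsilon)$-network* consists of a bow-free mixed graph $\mathcal G$, a set $O$, and a random pair $(M,C)$ with graph $\mathcal G$, such that:

1. Every node has at most $d$ neighbors, and any two distinct nodes have at most $\varepsilon d$ common neighbors.
2. The numbers $\lambda_i$ and $c_{ii}$ are deterministic and lie in $[1/\kappa,\kappa]$. The edge weights have deterministic moduli, at most $\kappa/\sqrt d$ on all edges and at least $1/(\kappa\sqrt d)$ on the edges of $\mathcal G[O]$. Their signs are independent and uniform.
3. Every $j\in O$ satisfies either $|P_j|\ge|F_j|+d/\kappa$ or $P_j=F_j=\emptyset$.

Only the signs are random. The scale $d^{-1/2}$ is the largest at which a node can have $d$ inputs while $\|M\|$ stays bounded. At this scale the network contributes a constant fraction of the variance of such a node.

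### 2.3. Colliders and Instruments

**Example 2.3.** Take the graph $1\to3\leftarrow2$, $3\to4$, with $\Lambda=I$ and $C=2I$. Equation (1) gives
$$\sigma_{12}=0,\qquad \sigma_{13}=m_{31}/2,\qquad \sigma_{14}=m_{43}m_{31}/4 .$$
The two parents of node 3 are uncorrelated. Their covariances with a child of node 3 reveal the sign of the edge to that child.

Now embed this graph in a large network. The signal $m_{43}m_{31}/4$ has order $1/d$, while the sampling error at $N\asymp d\log n$ has order $(d\log n)^{-1/2}$. Other paths can also contribute much more than $1/d$. The pattern can therefore be detected only by pooling many neighbors.

## 3. Main Results

**Theorem 3.1.** *For every $\kappa$ there is a constant $K$ with the following property. Consider a $(\kappa,d,\varepsilon)$-network on $n\ge K$ nodes, and suppose that*
$$\varepsilon\le\frac1{K\log^3n},\qquad N\ge Kd\log n .$$
*Then the probability that $(M,C)$ is $\kappa$-regular and the algorithm below fails to return $\mathcal G[O]$, with all its signs, is at most $n^{-10}$. The algorithm uses only $\hat\Sigma^\circ$, $d$ and $\kappa$, and takes $O(n^2N+nd^3)$ arithmetic operations.*

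For symmetric $Q$, let $\mathcal T_t(Q)$ be the matrix obtained by replacing each eigenvalue $x$ by $\operatorname{sign}(x)\max(|x|-t,0)$. The constants $\gamma,\delta>0$ below depend only on $\kappa$ and are chosen in the proof.

**Algorithm.** For each $j\in O$, perform the following steps.

1. *Screen.* Let $U_j=\{k\in O\setminus\{j\}:|\hat\sigma_{jk}|\ge\gamma/\sqrt d\}$, and stop if $|U_j|>d$. For $\mathcal A\subseteq U_j$ put
$$v(\mathcal A)=d^{-1/2}\sum_{k\in\mathcal A}\operatorname{sign}(\hat\sigma_{jk})\,e_k .$$
2. *Find a null block.* Let $\hat\Gamma=\mathcal T_\delta(\hat\Sigma^\circ_{U_j})$ and $\mathcal A_k=\{i\in U_j:|\hat\Gamma_{ik}|<\gamma/d\}$ for $k\in U_j$. Call $\mathcal A_k$ *null* if $|\mathcal A_k|\ge d/(2\kappa)$ and $\|\hat\Gamma_{\mathcal A_k}\|_F\le\delta^{1/3}$. If no set is null, declare $j\to k$ with the sign of $\hat\sigma_{jk}$ for all $k\in U_j$, and pass to the next $j$. Otherwise let $\mathcal A$ be a largest null set.
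3. *Refine.* Repeat $\lceil\log_2d\rceil+1$ times the update
$$\mathcal A\leftarrow\{i\in U_j:|(\hat\Sigma^\circ v(\mathcal A))_i|<\gamma/(\kappa\sqrt d)\}.$$
4. *Test.* For $i\in O\setminus\{j\}$, declare $j\to i$ if $|(\hat\Sigma^\circ v(\mathcal A))_i|\ge\gamma/(\kappa\sqrt d)$, with the sign of this coordinate.

Finally, declare $i\leftrightarrow j$, with the sign of $\hat\sigma_{ij}$, whenever $i\in U_j$ and no directed edge has been declared between $i$ and $j$.

The regularity event in Theorem 3.1 is typical under natural conditions. Suppose, for instance, that the rows and columns of $B$ and $C^\circ$ have Euclidean norm at most a small absolute constant times $\min_i\lambda_i$ and $\min_ic_{ii}$, respectively. The norm bounds of [3] then give regularity with probability tending to one, after enlarging $\kappa$. The theorem also covers stronger couplings.

In *May's network* with mean in-degree $\mu$ and strength $\vartheta$, we have $M=-I+B$. The off-diagonal entries of $B$ are independent, equal to $\pm\vartheta/\sqrt\mu$ with probability $\mu/(2n)$ each, and zero otherwise. May's stability threshold is $\vartheta=1$.

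**Corollary 3.2.** *Fix $\vartheta\in(0,1)$ and $\kappa_0\ge1$, and let $\log^4n\ll\mu\ll n/\log^3n$. In May's network, let $C$ be an unknown diagonal matrix with entries in $[1/\kappa_0,\kappa_0]$, and let $O$ be any fixed set of at least $n/\kappa_0$ nodes. Then $\mathcal G[O]$ is recovered in polynomial time from $K(\vartheta,\kappa_0)\,\mu\log n$ samples, with probability tending to one.*

This sample size is optimal, even for a much easier problem. Lower bounds of this kind for a single trajectory appear in [4].

**Theorem 3.3.** *In Corollary 3.2, suppose that $O=V$, that $C=I$ is known, and that there is no measurement error. Suppose we observe $N$ independent stationary trajectories of prescribed durations with sum $T\ge0$. There is $c=c(\vartheta)>0$ such that, if $N+T\le c\mu\log n$ and $n$ is large, every estimator of $\mathcal G$ fails with probability at least $1/2$.*

Equation (1) is unchanged when $M$ and $C$ are multiplied by the same scalar, so $m_{ij}$ itself cannot be estimated when $C$ is unknown. The invariant quantity $m_{ij}/\lambda_i$ is the *direct effect* of $j$ on $i$. It is the change in the equilibrium mean of $X_i$ when $X_j$ is raised by one unit and the other parents of $i$ are held fixed.

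**Theorem 3.4.** *In Theorem 3.1, put $\rho=(\varepsilon\log^3n)^{1/2}+(d\log n/N)^{1/2}$ and $t=K'\rho$ for a suitable $K'=K'(\kappa)$. With the same bound on the exceptional probability, every $j\in O$ satisfies*
$$\sum_{i\in J_j}\left|\frac{\mathcal T_t(\hat\Sigma^\circ_{J_j})_{ii}}{\hat\sigma_{ij}}-\frac{m_{ij}}{\lambda_i}\right|\le K\sqrt d\,\rho\log(1/\rho).$$

Each of these effects has order $d^{-1/2}$. For a node with $|J_j|\asymp d$, the average relative error is thus $O(\rho\log(1/\rho))$.

For graphs of bounded degree, the absence of short cycles can replace the random signs. The test we use is a quantitative version of the neighborhood inclusion criterion for marginal independence graphs; cf. [21].

**Theorem 3.5.** *For every $\kappa$ there are constants $g$ and $K$ with the following property. Let $(M,C)$ be $\kappa$-regular, with $C$ diagonal, all $\lambda_i>0$, and all edge weights of modulus at least $1/\kappa$. Suppose that $\mathcal G$ has no 2-cycles, that its skeleton has girth greater than $g$, and that no node has exactly one parent. Then $\mathcal G$ is recovered in polynomial time from $K\log n$ samples of $X$, with probability at least $1-n^{-10}$.*

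## 4. Proofs

We first write $\Sigma$ as an integral of blocks of the inverse of a Hermitian matrix. We then estimate this inverse by deleting nodes. Integration gives the local description of $\Sigma$ in Proposition 4.7, from which the correctness of the algorithm follows.

### 4.1. Techniques for Approximating the Covariance

Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $\kappa$. Put $L=\log n$ and $\eta=\varepsilon^{1/2}L^{3/2}$. By the choice of $K$, we may assume that $\eta$ is below any prescribed positive constant. Note that $1/d\le\sqrt{\varepsilon/d}$. Let $\Omega$ be the event that $(M,C)$ is $\kappa$-regular.

For $\omega\in\mathbb R$ define $g_k=(\mathrm i\omega+\lambda_k)^{-1}$, $g=\operatorname{diag}(g_k)$, $w=(1+\omega^2)^{-1}$, and
$$A=gB,\qquad D=w^{-1}gCg^*,\qquad R=(I-A)^{-1},\qquad S=RDR^* .$$
Write $\langle\phi\rangle=\frac1{2\pi}\int\phi(\omega)\,\mathrm d\omega$. Since $(\mathrm i\omega I-M)^{-1}=Rg$, Plancherel's theorem applied to $\Sigma=\int_0^\infty e^{tM}Ce^{tM^T}\mathrm dt$ gives
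$$\Sigma=\langle wS\rangle. \tag{2}$$
We have $R=I+(\mathrm i\omega I-M)^{-1}B$. Hence on $\Omega$ the norms of $A$, $D$, $R$ and $S$ are $O(1)$, uniformly in $\omega$. Also $D_{kk}\asymp1$. Set
$$H=\begin{pmatrix}0&(I-A)^*\\ I-A&-D\end{pmatrix},\qquad G=H^{-1}=\begin{pmatrix}S&R\\R^*&0\end{pmatrix}.$$
We regard these as $V\times V$ matrices with $2\times2$ blocks, and vectors as having entries in $\mathbb C^2$. For $i\ne k$,
$$H_{ii}=\begin{pmatrix}0&1\\1&-D_{ii}\end{pmatrix},\qquad H_{ik}=-\begin{pmatrix}0&\overline{A_{ki}}\\A_{ik}&D_{ik}\end{pmatrix}.$$
The block $H_{ik}$ is linear in the signs of the edges between $i$ and $k$, and has norm $O(d^{-1/2})$. Let $G^{(i)}$ be the inverse of $H_{V\setminus\{i\}}$.

We use the matrix Rademacher inequality [22, Theorem 4.1.1] in the following form. For independent uniform signs $\xi_e$ and fixed matrices $Z_e$ of size at most $2n\times 2n$, with probability at least $1-n^{-100}$,
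$$\Big\|\sum_e\xi_eZ_e\Big\|\lesssim\sqrt L\,\max\Big\{\Big\|\sum_eZ_eZ_e^*\Big\|,\Big\|\sum_eZ_e^*Z_e\Big\|\Big\}^{1/2}. \tag{3}$$
For vectors $Z_e$, the right side is at most $\sqrt L\,(\sum_e\|Z_e\|^2)^{1/2}$. We apply (3) conditionally on the remaining signs, and never conditionally on $\Omega$.

### 4.2. Deleting Nodes

Fix $\omega$. The arguments of this subsection use (3) at most $n^{10}$ times, counting all choices of nodes, sets and vectors needed later. *All estimates are asserted on $\Omega$, outside an event of probability at most $n^{-90}$.*

**Lemma 4.1.** *For every $i$ we have $R_{ii}=1+O(\eta)$. The matrices $G_{ii}^{-1}$ and $G^{(i)}$ exist and have norm $O(1)$.*

*Proof.* Choose a unit vector $y$ annihilated by all rows of $I-A$ except possibly row $i$, as a function of those rows. By (3), $|(Ay)_i|\lesssim\sqrt{L/d}$. On $\Omega$, the column $Re_i$ is a multiple of $y$ and has norm $O(1)$. Hence $R_{ii}-1=(ARe_i)_i=O(\sqrt{L/d})$. Since $\det G_{ii}=-|R_{ii}|^2$, the inverse of $G_{ii}$ is bounded.

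Block inversion now shows that $G^{(i)}$ exists and that, for $k,l\ne i$,
$$G^{(i)}_{kl}=G_{kl}-G_{ki}G_{ii}^{-1}G_{il}, \tag{4}$$
$$G_{il}=-G_{ii}\sum_{m\ne i}H_{im}G^{(i)}_{ml},\qquad G_{ii}^{-1}=H_{ii}-\sum_{k,l\neq i}H_{ik}G^{(i)}_{kl}H_{li}. \tag{5}$$
Equation (4) bounds $\|G^{(i)}\|$. ∎

The next lemma removes an entire neighborhood. It assumes nothing about the stability of the remaining network.

**Lemma 4.2.** *Let $W\subseteq\operatorname{ne}(i)$ and $U=V\setminus(W\cup\{i\})$. Let $v$ be supported on $U$ and depend only on the signs of edges within $U$. Then $H_U$ is invertible, and $y=H_U^{-1}v$, extended by zero, satisfies*
$$\|G^{(i)}v-y\|\lesssim\sqrt{\varepsilon L}\,\|v\|.$$
*In particular, $\|(G^{(i)}v)_W\|\lesssim\sqrt{\varepsilon L}\,\|v\|$.*

*Proof.* If $H_U$ is invertible, put $y=H_U^{-1}v$ and $c=1$. Otherwise let $y$ be a unit vector in its kernel and put $c=0$. In either case $y$ depends only on edges within $U$.

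Each node of $U$ has at most $\varepsilon d$ neighbors in $W$, because these are common neighbors with $i$. Applying (3) to the edges between $W$ and $U$ gives $\|H_{W,U}\,y\|\lesssim\sqrt{\varepsilon L}\,\|y\|$. Since $H_{V\setminus\{i\}}\,y=cv+H_{W,U}\,y$, Lemma 4.1 yields
$$\|y-cG^{(i)}v\|\lesssim\sqrt{\varepsilon L}\,\|y\|.$$
As $\sqrt{\varepsilon L}$ is small, this excludes $c=0$ and implies $\|y\|\lesssim\|v\|$. ∎

**Lemma 4.3.** *Let $i\ne j$. Then*
$$G_{ij}=-G_{ii}H_{ij}G_{jj}+O\big(L\sqrt{\varepsilon/d}\big). \tag{6}$$
*Suppose that $v$ is supported on $\operatorname{ne}(j)\setminus\{i\}$, and that each $v_k$ has norm $O(d^{-1/2})$ and depends only on the edges between $k$ and $j$. Then*
$$(Gv)_i=-G_{ii}H_{ij}(Gv)_j+O\big(L\sqrt{\varepsilon/d}\big). \tag{7}$$

*Proof.* Let $v$ be either a fixed unit vector supported at $j$ or a vector as in the second claim. Put $W=\operatorname{ne}(i)\setminus\{j\}$. In both cases $G^{(i)}v$ does not depend on the edges at $i$. By (5) and (3),
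$$(Gv)_i=-G_{ii}H_{ij}(G^{(i)}v)_j+O\big(\sqrt{L/d}\,\|(G^{(i)}v)_W\|\big).$$

We claim that $\|(G^{(i)}v)_W\|\lesssim\sqrt{\varepsilon L}$. In the first case this is Lemma 4.2. In the second, the part of $v$ on $W$ is supported on common neighbors of $i$ and $j$, so it has norm $O(\sqrt\varepsilon)$. Lemma 4.2 applies to the rest of $v$.

The first case now gives $\|G_{ji}\|=\|G_{ij}\|\lesssim d^{-1/2}$. By (4), we have $(G^{(i)}v)_j=(Gv)_j+O(d^{-1/2})$ in both cases. Making this substitution costs $O(1/d)$. ∎

By (4) and (6), for distinct $m,l,j$,
$$\|G^{(j)}_{ml}\|\lesssim\begin{cases}d^{-1/2},& m\in\operatorname{ne}(l),\\ L\sqrt{\varepsilon/d},&\text{otherwise,}\end{cases}\qquad\quad G^{(j)}_{ll}=G_{ll}+O(1/d). \tag{8}$$
These entrywise bounds are too weak to control a block of size $d$ in operator norm. That needs a further argument.

**Lemma 4.4.** *For every $j$, the matrix obtained from $G^{(j)}_{\operatorname{ne}(j)}$ by removing its diagonal blocks has norm $O(\eta)$.*

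*Proof.* We first show that $\|G^{(j)}_{W,W'}\|\lesssim\eta$ for a fixed partition $\operatorname{ne}(j)=W\sqcup W'$.

Put $U=V\setminus(W\cup\{j\})$. Let $Y$ consist of the columns of $H_U^{-1}$ indexed by $W'$, extended by zero on $W$, and put $Z=H_{W,U}Y$. Multiplying $Y$ by $H_{V\setminus\{j\}}$ and then by $G^{(j)}$ gives
$$Y=G^{(j)}_{\cdot,W'}+G^{(j)}_{\cdot,W}Z. \tag{9}$$

Fix $k\in W$ and $l\in W'$. If $l\notin\operatorname{ne}(k)$, then (8) and the bound on common neighbors give
$$\sum_{m\in\operatorname{ne}(k)\setminus\{j\}}\|G^{(j)}_{ml}\|^2\lesssim\varepsilon L^2 .$$
At most $\varepsilon d$ nodes $l\in W'$ are neighbors of $k$, and for these the sum is $O(1)$. By Lemma 4.2, each column of $Y$ is within $O(\sqrt{\varepsilon L})$ of the corresponding column of $G^{(j)}$. Summing over $l$, we obtain
$$\sum_{m\in\operatorname{ne}(k)\setminus\{j\}}\|Y_{m,\cdot}\|_F^2\lesssim\varepsilon L^2d .$$

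The matrix $Y$ does not depend on the edges between $W$ and $U$. Write $Z=\sum_e\xi_eZ_e$ as a sum over these edges. The matrix $\sum_eZ_eZ_e^*$ is block diagonal over $k\in W$, and has norm $O(\varepsilon L^2)$ by the last display. Every $m\in U$ has at most $\varepsilon d$ neighbors in $W$, so $\sum_eZ_e^*Z_e\preceq O(\varepsilon)\,Y^*Y$. Thus (3) gives
$$\|Z\|\lesssim\eta+\sqrt{\varepsilon L}\,\|Y\|.$$
By (9), $\|Y\|\lesssim1+\|Z\|$, and hence $\|Z\|\lesssim\eta$. The rows of (9) indexed by $W$ read $G^{(j)}_{W,W'}=-G^{(j)}_{W}Z$. This proves the bound for one partition.

Now label the nodes of $\operatorname{ne}(j)$ by distinct vectors in $\mathbb F_2^r$, where $2^r\le2d$. Every linear form on $\mathbb F_2^r$ defines a partition, and any two nodes are separated by exactly half of these partitions. The off-diagonal part of $G^{(j)}_{\operatorname{ne}(j)}$ is therefore twice the average of the matrices that retain only the blocks $(W,W')$ and $(W',W)$. Each of these has norm $O(\eta)$. ∎

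**Lemma 4.5.** *For every $j$ we have $S_{jj}=D_{jj}+\sum_k|A_{jk}|^2S_{kk}+O(\eta)$.*

*Proof.* We have $\sum_{k\ne j}\|H_{jk}\|^2\lesssim1$. Combining (5), (8) and Lemmas 4.1 and 4.4 gives
$$G_{jj}^{-1}=H_{jj}-\sum_{k\ne j}H_{jk}\begin{pmatrix}S_{kk}&1\\1&0\end{pmatrix}H_{kj}+O(\eta).$$
The lower right entry of the left side is $-S_{jj}/|R_{jj}|^2=-S_{jj}+O(\eta)$. That of the $k$th summand is $|A_{jk}|^2S_{kk}+2\operatorname{Re}(A_{jk}D_{kj})$. Its last term vanishes because $\mathcal G$ is bow-free. ∎

### 4.3. The Covariance near a Node

The matrix $\Pi(\omega)=(|A_{jk}|^2)$ is deterministic, and $0\le\Pi(\omega)\le\Pi(0)$ entrywise. We may assume $\mathbb P(\Omega)>n^{-90}$, since otherwise Theorems 3.1 and 3.4 are trivial. Then Lemma 4.5 holds at $\omega=0$ for at least one choice of signs.

For that choice, the vector $x=(S_{jj})_j$ has entries $\asymp1$ and satisfies $\Pi(0)x\le(1-c)x$ for some $c\gtrsim1$. The row sums of $\Pi(\omega)^r$ are consequently $O((1-c)^r)$ for every $\omega$. Define
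$$s=\sum_{r\ge0}\Pi^r(D_{kk})_k,\qquad f_k=ws_k,\qquad \tilde G_k=\begin{pmatrix}s_k&1\\1&0\end{pmatrix}.$$
These quantities are deterministic, and $s_k\asymp1$. At every fixed frequency, Lemmas 4.1 and 4.5 give
$$G_{kk}=\tilde G_k+O(\eta). \tag{10}$$

Fix $j\in O$, and drop the subscript $j$ from $P_j$, $J_j$ and $F_j$. For $k\neq j$ put
$$u_k=m_{kj}g_k,\qquad z_k=g_j\,(m_{jk}f_k+c_{jk}\bar g_k).$$
For $i,k\ne j$ define
$$\tau_{ij}=\langle u_if_j+\bar z_i\rangle,\qquad \Gamma_{ik}=\langle u_if_j\bar u_k+u_iz_k+\bar z_i\bar u_k\rangle. \tag{11}$$
The three terms of $\Gamma_{ik}$ describe the fork at $j$ and the two chains through $j$. There is no term for a collider. Both quantities vanish if $i\notin\operatorname{ne}(j)$.

A node $k\in P\cup J$ is joined to $j$ by exactly one edge. Let $\xi_k$ be its sign, and put $v=d^{-1/2}\sum_{k\in P}\xi_ke_k$.

**Lemma 4.6.** *The matrix $\Gamma$ is real and symmetric, with $|\Gamma_{ik}|\lesssim1/d$ and $\|\Gamma\|_*\lesssim1$. There is $\gamma=\gamma(\kappa)>0$ such that:*

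1. *$\xi_k\tau_{kj}\ge2\gamma/\sqrt d$ for $k\in P\cup J$;*
2. *$\Gamma_{ik}=0$ for $k\in P$ and any $i\neq j$ that is not a child of $j$;*
3. *$\operatorname{sign}(m_{ij})\,\xi_k\Gamma_{ik}\ge2\gamma/d$ for $k\in P$ and $i\in J\cup F$;*
4. *$|\Gamma_{ik}|\ge2\gamma/d$ for $i,k\in J$.*

*Proof.* Replacing $\omega$ by $-\omega$ conjugates every integrand, so all the integrals are real. We have $|u_k|\lesssim d^{-1/2}$, $|z_k|\lesssim wd^{-1/2}$ and $f_j\lesssim w$. The integrand of $\Gamma$ is thus a sum of three matrices of rank at most one, each with norm $O(w)$ and entries $O(w/d)$. This gives the upper bounds.

For $k\in P$ we have $u_k=0$, and for $k\in J$ we have $z_k=0$. This proves claim 2. In each remaining claim, the quantity in question is a product of edge weights times an integral of one of the forms
$$\langle g_af_b\rangle,\quad\langle g_a\bar g_b\rangle,\quad\langle g_ag_bf_c\rangle,\quad\langle g_ag_b\bar g_c\rangle,\quad\langle g_af_b\bar g_c\rangle .$$
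The function $g_a$ is the Fourier transform of $e^{-\lambda_at}\mathbf 1_{t>0}$. The function $f_b$ equals $c_{bb}|g_b|^2$ plus a series of products of functions $|g_l|^2$ with nonnegative coefficients. Each integral is therefore the value at zero of a convolution of nonnegative functions, and it can only decrease when $f_b$ is replaced by $c_{bb}|g_b|^2$. After this replacement it is a positive continuous function of at most four parameters in $[1/\kappa,\kappa]$. Hence it is $\gtrsim1$. ∎

**Proposition 4.7.** *On $\Omega$, outside an event of probability $n^{-50}$, the following hold for all $j\in O$ and all $i\ne j$:*
$$|\sigma_{ij}-\tau_{ij}|\lesssim\frac\eta{\sqrt d},\qquad \|\Sigma^\circ_{\operatorname{ne}(j)}-\Gamma_{\operatorname{ne}(j)}\|\lesssim\eta,\qquad |(\Sigma^\circ v-\Gamma v)_i|\lesssim\frac\eta{\sqrt d}.$$

*Proof.* The first row of $-\tilde G_iH_{ij}$ is $(u_i,\bar z_i/w)$. So the integrands in (11) are $w$ times the upper left entries of
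$$-\tilde G_iH_{ij}\tilde G_j\qquad\text{and}\qquad\tilde G_iH_{ij}\tilde G_jH_{jk}\tilde G_k .$$
We first prove the three estimates at a fixed frequency, with $S$ in place of $\Sigma$ and these entries in place of $\tau$ and $\Gamma$.

The first estimate follows from (6) and (10), which give
$$G_{ij}=-\tilde G_iH_{ij}\tilde G_j+O(\eta/\sqrt d). \tag{12}$$

For the second, write $G_{ik}=G^{(j)}_{ik}+G_{ij}G_{jj}^{-1}G_{jk}$ on $\operatorname{ne}(j)$. The off-diagonal part of the first term has norm $O(\eta)$ by Lemma 4.4. In the second term, the block column $(G_{ij})_{i\in\operatorname{ne}(j)}$ has norm $O(1)$, and replacing it by the approximation (12) changes it by $O(\eta)$ in norm. Likewise, $G_{jj}^{-1}=\tilde G_j^{-1}+O(\eta)$. The diagonal blocks of the second term are $O(1/d)$, so removing them is harmless.

For the third, delete the $i$th entry of $v$ and embed the result $v'$ in the first coordinates of the blocks. Then (12) gives
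$$(Gv')_j=-\sum_{k}\tilde G_jH_{jk}\tilde G_kv'_k+O(\eta).$$
Insert this and (10) in (7). The deleted entry makes no difference to the main term, because $u_i=0$ when $i\in P$.

It remains to integrate using (2). On $\Omega$, all three errors are $O(1)$ at every frequency. By Fubini's theorem, the set of frequencies at which some estimate fails has expected $w\,\mathrm d\omega$-measure at most $\pi n^{-90}$. By Markov's inequality, this measure is at most $n^{-2}$ outside an event of probability $n^{-50}$. The contribution of these frequencies is negligible, since $\eta/\sqrt d\ge1/n$. ∎

### 4.4. Proofs of the Main Theorems

We use the following consequence of Weyl's inequality. If $Q$ and $\Gamma$ are symmetric and $\|Q-\Gamma\|\le t$, then $\|\mathcal T_t(Q)-\Gamma\|\le2t$, and each singular value of $\mathcal T_t(Q)$ is at most the corresponding singular value of $\Gamma$. In particular,
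$$\|\mathcal T_t(Q)-\Gamma\|_F^2\le\|\mathcal T_t(Q)-\Gamma\|\,\|\mathcal T_t(Q)-\Gamma\|_*\le4t\|\Gamma\|_*. \tag{13}$$

*Proof of Theorem 3.1.* Condition on a regular pair $(M,C)$ for which Proposition 4.7 holds. We use the standard bounds for Gaussian sample covariances [25, Chapters 2 and 4], each valid with probability $1-n^{-100}$. For fixed vectors $x,y$ of norm at most one, the sampling error of $x^T\hat\Sigma y$ is $O(\sqrt{L/N})$. On a fixed set of at most $d$ coordinates, the error in operator norm is $O(\sqrt{(d+L)/N})$.

The measurement error affects only the diagonal of $\mathbb E\hat\Sigma$. Hence, with probability at least $1-n^{-20}$, for all distinct $i,j\in O$,
$$|\hat\sigma_{ij}-\tau_{ij}|\le\frac t{\sqrt d},\qquad\|\hat\Sigma^\circ_{P\cup J\cup F}-\Gamma_{P\cup J\cup F}\|\le t,\qquad|(\hat\Sigma^\circ v-\Gamma v)_i|\le\frac t{\sqrt d}, \tag{14}$$
where $t=K'\rho$ as in Theorem 3.4. Take $\gamma$ from Lemma 4.6. We choose $\delta$ small in terms of $\kappa$, and then $K$ so large that $t\le\delta$. The rest of the proof is deterministic.

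*Step 1.* By (14) and Lemma 4.6,
$$P\cup J\subseteq U_j\subseteq P\cup J\cup F,$$
and $\operatorname{sign}(\hat\sigma_{jk})=\xi_k$ on $P\cup J$. In particular, $v(P)=v$.

*Step 2.* By (13), $\|\hat\Gamma-\Gamma_{U_j}\|_F^2\lesssim\delta$. Every null set $\mathcal A$ therefore has $\|\Gamma_{\mathcal A}\|_F\lesssim\delta^{1/3}$. Claims 3 and 4 of Lemma 4.6 then give
$$|\mathcal A\cap J|\lesssim\delta^{1/3}d,\qquad|\mathcal A\cap P|\,|\mathcal A\cap F|\lesssim\delta^{2/3}d^2. \tag{15}$$
If $P=F=\emptyset$, the first bound shows that no null set exists. The algorithm then correctly declares $U_j=J$ to be the observed children of $j$.

Suppose instead that $|P|\ge|F|+d/\kappa$. Only $O(\delta d^2)$ entries of $\hat\Gamma$ differ from those of $\Gamma$ by $\gamma/d$ or more. Some column $k\in P$ thus contains only $O(\delta d)$ such entries. By claims 2 and 3 of Lemma 4.6, this column has $|\mathcal A_k\triangle P|\lesssim\delta d$. Since $\Gamma_P=0$ and $|\Gamma_{il}|\lesssim1/d$, we get $\|\hat\Gamma_{\mathcal A_k}\|_F\lesssim\sqrt\delta$. Hence $\mathcal A_k$ is null.

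A largest null set $\mathcal A$ therefore has at least $|P|-O(\delta d)$ elements. By the first bound in (15),
$$|\mathcal A\cap P|\ge|\mathcal A|-|F|-|\mathcal A\cap J|\ge d/(2\kappa).$$
The second bound now gives $|\mathcal A\cap F|\lesssim\delta^{2/3}d$. Together with the lower bound on $|\mathcal A|$, this proves
$$|\mathcal A\triangle P|\lesssim\delta^{1/3}d. \tag{16}$$

*Step 3.* Put $h=\gamma/(\kappa\sqrt d)$. By Lemma 4.6, every $i\in O\setminus\{j\}$ satisfies
$$(\Gamma v)_i=0\ \text{ if }i\notin J\cup F,\qquad\operatorname{sign}(m_{ij})(\Gamma v)_i\ge2h\ \text{ if }i\in J\cup F. \tag{17}$$
Let $\mathcal A\subseteq U_j$ satisfy (16). Put $x=v(\mathcal A)-v$ and $E=\hat\Sigma^\circ_{U_j}-\Gamma_{U_j}$. For $i\in U_j$,
$$(\hat\Sigma^\circ v(\mathcal A))_i=(\Gamma v)_i+(\hat\Sigma^\circ v-\Gamma v)_i+(\Gamma x)_i+(Ex)_i .$$
The second term is at most $\delta/\sqrt d$ in modulus, and the third is $O(\delta^{1/3}/\sqrt d)$. For small $\delta$, the update can therefore misclassify $i$ only if $|(Ex)_i|\ge h/2$. As $\|x\|^2=|\mathcal A\triangle P|/d$, the number of such $i$ is at most
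$$\frac{4\|E\|^2\|x\|^2}{h^2}\le\frac{4\kappa^2\delta^2}{\gamma^2}\,|\mathcal A\triangle P|\le\frac12|\mathcal A\triangle P| .$$
Each update at least halves the number of errors, so Step 3 ends with $\mathcal A=P$. This bound holds for all sets $\mathcal A$ at once, so reusing the data causes no difficulty.

*Step 4.* By (14) and (17), the test returns exactly $J\cup F$, with the correct signs. Every bidirected edge at $j$ ends in $U_j$, and every member of $U_j$ is a neighbor of $j$. Since $\mathcal G$ is bow-free, the bidirected edges are also recovered.

Forming $\hat\Sigma$ takes $O(n^2N)$ operations. Each node takes $O(d^3+nd)$ more, with the usual cubic cost for diagonalization. ∎

*Proof of Theorem 3.4.* We work on the event (14). The function $f_j$ is even and $\operatorname{Re}g_i=\lambda_i|g_i|^2$. For $i\in J$, this gives
$$\tau_{ij}=m_{ij}\lambda_i\langle|g_i|^2f_j\rangle,\qquad\Gamma_{ii}=m_{ij}^2\langle|g_i|^2f_j\rangle .$$
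Thus $\Gamma_{ii}/\tau_{ij}=m_{ij}/\lambda_i$.

The matrix $\Gamma_J$ is the Gram matrix of the functions $m_{ij}g_i$ in $L^2(f_j\,\mathrm d\omega/2\pi)$. The expansion
$$g_i=\sum_{l\ge0}\frac{(\kappa-\lambda_i)^l}{(\mathrm i\omega+\kappa)^{l+1}}$$
converges geometrically, with ratio at most $q=1-\kappa^{-2}$. All these functions therefore lie within $O(q^r/\sqrt d)$ of one space of dimension $r$. Consequently the eigenvalues of $\Gamma_J$ after the first $r$ sum to $O(q^{2r})$.

The same tail bound holds for the singular values of $\mathcal T_t(\hat\Sigma^\circ_J)$. The difference of the two matrices has norm at most $2t$, and it is within $O(q^{2r})$ in nuclear norm of a matrix of rank $2r$. Taking $r\asymp\log(1/t)$ gives
$$\sum_{i\in J}|\mathcal T_t(\hat\Sigma^\circ_J)_{ii}-\Gamma_{ii}|\le\|\mathcal T_t(\hat\Sigma^\circ_J)-\Gamma_J\|_*\lesssim rt+q^{2r}\lesssim t\log(1/t).$$
Divide by $|\hat\sigma_{ij}|\ge\gamma/\sqrt d$. Replacing $\hat\sigma_{ij}$ by $\tau_{ij}$ in $\Gamma_{ii}/\hat\sigma_{ij}$ costs $O(t/\sqrt d)$ for each $i$, and the claim follows. ∎

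*Proof of Corollary 3.2.* Put $d=\lceil3\mu\rceil$. Chernoff bounds show that, with probability tending to one:

- all degrees are at most $d$;
- all numbers of common neighbors, and all $|F_j|$, are $O(\mu^2/n+\log n)$;
- all $|P_j|$ are at least $\mu/(2\kappa_0)$.

Conditionally on such a graph, we have a $(\kappa,d,\varepsilon)$-network with $\kappa$ constant and $\varepsilon\log^3n\to0$. It remains to check regularity.

Let $Z$ have independent $\mathcal N(0,\vartheta^2/n)$ entries, and put $\vartheta'=(1+\vartheta)/2$. For each fixed $r$, Bai and Yin [2] show that $\|Z^r\|\le(r+1)\vartheta^r+o(1)$ in probability. Choose $r$ with $(r+1)\vartheta^r<\vartheta'^r/2$. The Neumann series then bounds $\|(zI-Z)^{-1}\|$ by a constant for $|z|\ge\vartheta'$. Removing the diagonal of $Z$ changes it by $o(1)$ in norm.

We now use [6, Theorem 2.6]. Let $\mathbf X$ be a fixed Hermitian $m\times m$ matrix plus a sum of independent centered Hermitian matrices of norm at most $b$. Put
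$$\sigma^2=\|\mathbb E(\mathbf X-\mathbb E\mathbf X)^2\|,\qquad \sigma_*^2=\sup_{\|x\|=\|y\|=1}\operatorname{Var}(x^*\mathbf Xy).$$
With probability at least $1-me^{-t}$, the spectrum of $\mathbf X$ is within Hausdorff distance $O(\sigma_*t^{1/2}+b^{1/3}\sigma^{2/3}t^{2/3}+bt)$ of the spectrum of the Gaussian matrix with the same mean and covariance.

For the Hermitian dilation of $zI-B$, we have $\sigma\le1$, $\sigma_*\lesssim n^{-1/2}$ and $b\le\mu^{-1/2}$. With $t=3\log n$, the distance is $o(1)$ because $\mu\gg\log^4n$. Apply this at $z=0$ and on a sufficiently fine finite net of $\{\vartheta'\le|z|\le3\}$. It follows that $\|B\|\le2+o(1)$ and that $(zI-B)^{-1}$ is uniformly bounded for $|z|\ge\vartheta'$. Cauchy's formula on $|z|=\vartheta'$ now gives $\|e^{tM}\|\le K(\vartheta)e^{-(1-\vartheta')t}$ for all $t\geq0$. ∎

*Proof of Theorem 3.3.* Delete a uniformly chosen edge of $\mathcal G$, and reveal the resulting drift matrix $M_0$ to the estimator. All graphs with the same number of edges are equally likely. Given $M_0$, the deleted edge is therefore uniform among the non-edges.

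With probability tending to one, there are at least $n^2/2$ non-edges, and $M$ is regular by the preceding proof. By Gronwall's inequality, $M_0$ and all candidates $M_0+\Delta$ are then regular with a larger constant. Here $\|\Delta\|_F\le\mu^{-1/2}$.

The covariance matrices $\Sigma_0$ of $M_0$ and $\Sigma$ of a candidate satisfy
$$\Sigma-\Sigma_0=\int_0^\infty e^{tM_0}(\Delta\Sigma+\Sigma\Delta^T)e^{tM_0^T}\,\mathrm dt .$$
Hence $\|\Sigma-\Sigma_0\|_F\lesssim\mu^{-1/2}$, and the stationary laws have Kullback–Leibler divergence $O(1/\mu)$. By Girsanov's theorem, each unit of observation time adds $\frac12\mathbb E\|\Delta X\|^2=O(1/\mu)$. Fano's inequality bounds the success probability by
$$\frac{O((N+T)/\mu)+\log2}{\log(n^2/2)}+o(1),$$
which is below $1/2$ for small $c$ and large $n$. ∎

*Proof of Theorem 3.5.* A *trek* between $i$ and $k$ is a pair of directed walks from a common node to $i$ and to $k$. We use a truncated trek expansion; cf. [15].

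In the Dyson series $e^{tM}=\sum_qE_q(t)$ around $-\Lambda$, we have $\|E_q(t)\|\le(2\kappa t)^q/q!$. Each entry of $E_q(t)$ is a sum over directed walks of length $q$, of the product of the edge weights times a positive coefficient. Put
$$\Sigma^{[r]}=\int_0^{r/(100\kappa)}\sum_{q+q'<r}E_q(t)\,C\,E_{q'}(t)^T\,\mathrm dt .$$
Regularity bounds the omitted times, and the factorials bound the omitted terms. Thus $\|\Sigma-\Sigma^{[r]}\|\le K_0e^{-r/K_0}$ with $K_0=K_0(\kappa)$.

Suppose the girth exceeds $2r$. A trek with fewer than $r$ edges then consists of a shared initial path and the unique short path between $i$ and $k$, which has no collider. Its weight is a square times the product of the weights along that short path. All terms of $\Sigma^{[r]}_{ik}$ therefore have the same sign. Taking $r$ large in terms of $t$ or $\ell$, we obtain the following facts for sufficiently large girth.

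- For each $t>0$ there is $r(t)$ such that $|\sigma_{ik}|\ge t$ implies that $i$ and $k$ are joined by a collider-free path of length less than $r(t)$.
- For each $\ell$ there is $b_\ell>0$ such that a collider-free path of length at most $\ell$ between $i$ and $k$ implies $|\sigma_{ik}|\ge b_\ell$.

The quantities $r(t)\ge2$ and $b_\ell$ depend otherwise only on $\kappa$, and we may take $b_\ell$ decreasing. Set
$$t_1=b_1/2,\qquad r_1=r(t_1/2),\qquad t_2=b_{r_1}/2,\qquad r_2=r(t_2/2).$$
Choose $g>r_2^2+1$ large enough for these finitely many instances. With $K\log n$ samples, all entries of $\Sigma$ are estimated within $t_2/2$, with the required probability.

For $i\ne j$, write $j\lhd i$ if every $k$ with $|\hat\sigma_{jk}|\ge t_1$ also has $|\hat\sigma_{ik}|\ge t_2$. If $j\to i$, then any trek from $k$ to $j$ with fewer than $r_1$ edges extends to a trek from $k$ to $i$. Hence $j\lhd i$.

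Conversely, suppose $j\lhd i$. Taking $k=j$ gives a collider-free path $\pi$ from $j$ to $i$ of length less than $r_2$. Suppose its first edge points into $j$. Then $j$ has another parent $k$, and $|\hat\sigma_{jk}|\ge t_1$. So $k$ and $i$ are joined by a collider-free path of length less than $r_2$. But the unique short path between them is $k\to j$ followed by $\pi$, which has a collider at $j$. This contradiction shows that $\pi$ is directed from $j$ to $i$.

It follows that $j\to i$ if and only if $j\lhd i$ and there is no $\lhd$-chain from $j$ to $i$ with between $2$ and $r_2$ steps. Indeed, a path $\pi$ with at least two edges is such a chain. An edge $j\to i$ together with such a chain would create a cycle of length at most $r_2^2+1$. This criterion can be checked in polynomial time. ∎

## 5. Discussion

### 5.1. From identifiability to learning

The equivalence theorems of [1] describe what an exact covariance matrix reveals about an acyclic graph with known noise. Our results show that in large networks a small sample can determine the graph itself, in the presence of cycles, unknown noise and hidden nodes. We do not classify model equivalence for all mixed graphs. Our guarantees apply to the classes in Definition 2.2 and Theorem 3.5.

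Some assumptions of this kind are unavoidable. If $M=-I+B$ with $B$ skew-symmetric and $C=2I$, then $\Sigma=I$ whatever the graph. Thus 2-cycles and their signs cannot both be unrestricted. Likewise, all acyclic orientations of a complete component have the same model [1], so the overlap of neighborhoods must be limited in some way.

### 5.2. Density and heterogeneous weights

Theorem 3.1 needs $d\gtrsim\log^3n$, and Corollary 3.2 stops a polylogarithmic factor short of constant edge density. Both assume comparable weights on the observed edges. Hidden nodes may be numerous, but their individual couplings must be $O(d^{-1/2})$. The constants $K$ and $g$ have not been optimized.

**Problem 5.1.** Determine the largest constant edge density at which May's network can be recovered in polynomial time, and extend the results to graphs with hubs.

### 5.3. Nonlinear drift

The algorithm relies on two features of the model. Paths with a collider contribute little to the covariance, and chains contribute with a predictable sign. Both are plausible for nonlinear diffusions with monotone interactions, although our resolvent proof does not cover them.

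**Problem 5.2.** Prove an analogue of Proposition 4.7 for nonlinear stationary diffusions on large networks.
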